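\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{Disclaimer}[equation]{Disclaimer}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathrm U}
\newcommand{\BO}{B\mathrm O}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Kthree}{\mathrm{K3}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
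\newcommand{\Bord}{\mathrm{Bord}^{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title{Which Anomalies Can a Topological Order Carry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which anomalies of an internal fermionic symmetry can be carried by a unitary topological quantum field theory with a unique ground state on the sphere. The result covers every compact Lie group, with or without time reversal, in every spacetime dimension $d\ge4$. An anomaly is carried by such a theory if and only if it has finite order and is trivial on the $(d+1)$-manifolds whose background fields, restricted to the $(d-1)$-skeleton, are pulled back from a graph. In that case it is carried by a finite higher gauge theory obtained by symmetry extension. In (3+1)d the only obstructions come from $\Kthree\times S^1$ and $S^4\times S^1$, and an ordinary finite gauge theory always suffices. This extends the dichotomy of Debray--Ye--Yu for finite groups in (3+1)d, and settles the antiunitary and Lie group cases that they left open.
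\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anomalies are invariant under renormalization group flow, which makes them one of the few exact tools for studying strongly coupled theories. If a theory is gapped and its symmetry is unbroken, its anomaly must be matched in the infrared by a topological order. An anomaly that no topological order can match therefore forces the theory to break the symmetry or to be gapless. This leads to a mathematical question.

\begin{ques}\label{q:main}
Given a symmetry and an anomaly in $d$ spacetime dimensions, is there a topological order with that anomaly?
\end{ques}

Earlier work approaches this question from two sides. The \emph{symmetry extension} construction of Wang--Wen--Witten \cite{WWW} and Tachikawa \cite{Tac} matches group cohomology anomalies with finite gauge theories. Thorngren--von Keyserlingk \cite{TvK} and Kobayashi--Ohmori--Tachikawa \cite{KOT} treat further classes of anomalies. On the other side, obstructions have been found by studying mapping tori of spheres \cite{GHOTY}, of products of spheres \cite{CO1} and of the K3 surface \cite{CO2}, and bundles over surfaces \cite{AT}.

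The result closest to ours is due to Debray--Ye--Yu \cite{DYY1,DYY2}, who make the two sides meet for finite groups in $d=4$. They show that a finite extension trivializes every supercohomology anomaly, and that no topological order carries any other anomaly. Their construction of the theory assumes that the symmetry is unitary, and they ask what happens for antiunitary symmetries and for Lie groups. Explicit extensions for cyclic groups are also computed in \cite{WW,WWY}.

In this paper we answer Question~\ref{q:main} for all compact Lie groups and all $d\ge4$. In this generality supercohomology is no longer the dividing line, and we replace it with a geometric condition.

\subsection{Fermionic symmetries and free manifolds}

A \emph{fermionic symmetry} is a triple $(G,s,\omega)$. Here $G$ is a compact Lie group, $s\in H^1(BG;\Z/2)$ records the antiunitary elements, and $\omega\in H^2(BG;\Z/2)$ classifies the extension by fermion parity. Let $B$ be the homotopy fiber of
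\[
(w_1+s,\ w_2+\omega)\colon \BO\times BG\longrightarrow K(\Z/2,1)\times K(\Z/2,2),
\]
and let $\xi\colon B\to\BO$ be the projection. A \emph{$\xi$-manifold} is a manifold with a lift of its stable normal bundle to $B$, that is, with a $(BG,s,\omega)$-twisted spin structure. The map $B\to BG$ has fiber $B\Spin$, so $\pi_1B=\pi_0G$ is finite and all homotopy groups of $B$ are finitely generated. For a space $X$ over $B$, we write $\Omega_n(X)$ for the bordism group of $n$-manifolds whose structure is lifted to $X$.

An \emph{anomaly} in dimension $d$ is a character $\alpha\colon\Omega_{d+1}(B)\to\U(1)$. These are the partition functions of reflection-positive invertible topological theories, and the deformation class of $\alpha$ is its restriction to the torsion subgroup \cite{FH,Yon}. Anomalies with a nonzero anomaly polynomial are not topological, and we do not consider them. A \emph{topological order} is a unitary TQFT with a one-dimensional state space on $S^{d-1}$; see Definition~\ref{def:tqft}.

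\begin{defn}
Let $k\ge2$.
\begin{enumerate}
\item A closed $\xi$-manifold $Y$ is \emph{$k$-free} if the restriction of $Y\to B$ to the $k$-skeleton of $Y$ factors, up to homotopy, through a graph.
\item A \emph{finite $k$-extension} is a fibration whose fiber is connected and has finite homotopy groups that vanish in degrees $\ge k$. A finite $k$-extension $E\to B$ \emph{trivializes} a character of $\Omega_n(B)$ if the character is trivial on the image of $\Omega_n(E)$.
\end{enumerate}
\end{defn}

For example, $S^d\times S^1$ is $(d-1)$-free for every $\xi$-structure. Finite $2$-extensions of $B$ are the usual symmetry extensions $1\to K\to\widetilde G\to G\to1$ with $K$ finite (see \S\ref{ss:4d}). Larger values of $k$ allow finite higher-form gauge fields.

\subsection{Main results}

\begin{maintheorem}\label{thm:A}
Let $d\ge4$, let $(G,s,\omega)$ be a fermionic symmetry, and let $\alpha$ be an anomaly in dimension $d$. The following are equivalent.
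\begin{enumerate}
\item There is a topological order with anomaly $\alpha$.
\item $\alpha$ has finite order, and $\alpha(Y)=1$ for every $(d-1)$-free $Y$.
\item Some finite $(d-1)$-extension of $B$ trivializes $\alpha$.
\end{enumerate}
\end{maintheorem}

Thus symmetry extension, once higher-form gauge fields are allowed, realizes every anomaly that any topological order can realize. Corollary~\ref{cor:deform} gives the corresponding statement for deformation classes. The implication (2)$\Rightarrow$(3) is a case of the following theorem, which also says exactly which form degrees are needed.

\begin{maintheorem}\label{thm:B}
Let $k\ge2$ and $n\ge0$. A character of $\Omega_n(B)$ of finite order is trivialized by a finite $k$-extension if and only if it is trivial on all $k$-free manifolds.
\end{maintheorem}

We now make the criterion explicit in three families of examples.

\begin{example}
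In (3+1)d, the known obstructions turn out to be the only ones.

\begin{thm}\label{thm:4d}
Let $d=4$ and let $(G,s,\omega)$ be any fermionic symmetry. An anomaly $\alpha$ is carried by a topological order if and only if
\begin{enumerate}
\item $\alpha(\Kthree\times C)=1$ for every $\xi$-circle $C$, and
\item $\alpha(S^4\times S^1)=1$ for every $\xi$-structure on $S^4\times S^1$.
\end{enumerate}
In that case it is carried by a finite gauge theory coming from an extension $1\to K\to\widetilde G\to G\to1$.
\end{thm}

When $G$ is finite, condition (2) is automatic and supercohomology anomalies satisfy (1). So every supercohomology anomaly is carried by a topological order, without the assumption $s=0$ made in \cite{DYY1}.
\end{example}

\begin{example}
A closed manifold is \emph{almost framed} if it is stably framed away from a point. The almost framed $n$-manifolds span a cyclic subgroup of $\Omega_n^{\Spin}$. For $n>0$ this subgroup is $\Z$ if $n\equiv0\bmod4$, is $\Z/2$ if $n\equiv1,2\bmod8$, and is zero otherwise (see \S\ref{ss:finite}). Let $A_n$ be a generator; for instance, $A_4=\Kthree$.

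\begin{thm}\label{thm:finite}
Let $G$ be finite, $s=0$ and $d\ge4$. An anomaly $\alpha$ is carried by a topological order if and only if it has finite order, $\alpha(A_{d+1})=1$, and $\alpha(A_d\times C)=1$ for every $\xi$-circle $C$. If $d\equiv3,5,6,7\bmod8$, every anomaly is deformation-equivalent to one carried by a topological order.
\end{thm}
\end{example}

\begin{example}
For time-reversal symmetry in (6+1)d, the parity anomaly of a free fermion is not carried by any topological order. The anomaly $(-1)^\chi$ is carried by one, although no finite extension of the group trivializes it. See \S\ref{ss:7d}.
\end{example}

Several of our ingredients come from earlier work. Positivity and stabilization by $S^n\times S^n$ are used to study partition functions by C\'ordova--Ohmori \cite{CO2}, and by Reutter--Schommer-Pries \cite{RSP} in all even dimensions. For $d\equiv3\bmod4$ we adapt an argument of Gripaios--Randal-Williams \cite{GRW}, and we rely on their theorem about framed mapping class groups. Our theories are finite path integrals in the sense of \cite{FHLT,RSP}. The idea that surgery theory governs high-dimensional topological orders has also been put forward in talks by Johnson-Freyd and Reutter.

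\begin{Disclaimer}
We construct our theories as symmetric monoidal functors, not as higher fusion categories, and we do not try to minimize the gauge group. Theorem~\ref{thm:A} does not cover $d=3$, where we expect it to be false; see \S\ref{s:conclusion}.
\end{Disclaimer}

\subsection{Outline}
In \S\ref{s:prelim} we define anomalous topological orders and prove (3)$\Rightarrow$(1) of Theorem~\ref{thm:A}. In \S\ref{s:main} we prove Theorem~\ref{thm:B}, and then show that the anomaly of a topological order is trivial on $(d-1)$-free manifolds. We work out the examples in \S\ref{s:examples} and conclude in \S\ref{s:conclusion}. Appendix~\ref{app:finite} proves that the anomaly of a topological order has finite order.

\section{Symmetry extension construction of anomalous topological orders}\label{s:prelim}

\subsection{Anomalous TQFTs as boundary theories}

We describe an anomalous theory together with the invertible bulk that it bounds. The objects of the category $\Bord$ are compact $d$-dimensional $\xi$-manifolds, possibly with boundary. A morphism $W\colon X_0\to X_1$ is a compact $(d+1)$-dimensional $\xi$-manifold with corners, with
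\[
\partial W=X_0\cup\partial_fW\cup X_1 .
\]
The \emph{free boundary} $\partial_fW$ is a bordism from $\partial X_0$ to $\partial X_1$. Morphisms are taken up to diffeomorphism and homotopy of structures, relative to $X_0\sqcup X_1$.

Embedding $W$ in $I\times\R^\infty$ and reflecting $I=[0,1]$ gives a morphism $W^\dagger\colon X_1\to X_0$. When $X_0=X_1=\varnothing$ we write $\overline W$ for $W^\dagger$. We often use the following fact: if $R$ is a bordism between closed manifolds, then $R^\dagger\circ R$ is bordant rel boundary to a cylinder. In particular, doubles bound.

\begin{defn}\label{def:tqft}
A \emph{$d$-dimensional unitary TQFT with anomaly $\alpha$} is a symmetric monoidal functor $Z$ from $\Bord$ to finite-dimensional $\Z/2$-graded Hilbert spaces and even maps, with unitary monoidal structure, such that
\begin{enumerate}
\item $Z(W^\dagger)=Z(W)^*$ for every morphism $W$;
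\item $\dim Z(X)=1$ for closed $d$-manifolds $X$, and $Z(Y)=\alpha(Y)$ for closed $(d+1)$-manifolds $Y$.
\end{enumerate}
We put $c\coloneqq Z(D^{d+1})$ and call $Z$ \emph{nonzero} if $c\ne0$. We call $Z$ a \emph{topological order} if $\dim Z(D^d)=1$.
\end{defn}

Thus $Z(X)$ is the state space of the boundary theory on $\partial X$, with its anomaly cancelled by the bulk on $X$. In particular, $Z(D^d)$ is the state space on $S^{d-1}$. A compact $(d+1)$-manifold $W$ with boundary is a morphism $\varnothing\to\varnothing$, so $Z(W)$ is a number. The next three lemmas hold for all $d\ge1$.

\begin{lem}\label{lem:bulk}
If $W,W'\colon X_0\to X_1$ have the same free boundary, then
\[
Z(W')=\alpha(W'\cup_\partial\overline W)\,Z(W).
\]
In particular, $Z(W)$ depends only on the bordism class of $W$ rel boundary.
\end{lem}
\begin{proof}
Let $M=\partial W=\partial W'$, and cut both manifolds along a parallel copy of $M$. This writes $W$ and $W'$ as the same collar composed with morphisms $W_\circ,W'_\circ\colon\varnothing\to M$ that have no free boundary. The space $Z(M)$ is a line. In it, $\|Z(W_\circ)\|^2=1$ because doubles bound, and $\langle Z(W_\circ),Z(W'_\circ)\rangle=\alpha(W'\cup_\partial\overline W)$.
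\end{proof}

\begin{lem}\label{lem:pos}
Let $Z$ be nonzero, and let $V\subset S^d=\partial D^{d+1}$ be a compact submanifold of codimension zero with the induced $\xi$-structure. Then $Z(V)\ne0$ and $Z(V\times I)>0$.
\end{lem}
\begin{proof}
Push the interior of $V$ into the disc and cut along it. This gives a factorization
\begin{equation}\label{eq:cut}
D^{d+1}=W_2\circ W_1,\qquad W_1\colon\varnothing\to V,\qquad W_1^\dagger\circ W_1\cong V\times I .
\end{equation}
Since $c\neq0$, the vector $Z(W_1)\in Z(V)$ is nonzero, and $Z(V\times I)=\|Z(W_1)\|^2$.
\end{proof}

\begin{lem}\label{lem:onehandle}
Let $Z$ be a topological order. Then $c>0$. If $W'$ is obtained from $W$ by attaching a $1$-handle along the boundary, then $Z(W')=Z(W)/c$. In particular, $Z(W_1\natural W_2)=Z(W_1)Z(W_2)/c$ for a boundary connected sum.
\end{lem}
\begin{proof}
Let $H\colon\varnothing\to D^d$ be the half-disc, so that $c=\|Z(H)\|^2$. Cutting a half-disc out of the side of $D^d\times I$ shows that $\id_{D^d}$ factors through $H\sqcup\id_{D^d}$. Hence $Z(H)\ne0$. Since $Z(D^d)$ is a line, $\id=c^{-1}Z(H)Z(H)^*$. Insert this identity at the cocore of the handle.
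\end{proof}

\subsection{The symmetry extension construction}

A space is \emph{$\pi$-finite} if it has finitely many components, and each has finite homotopy groups that vanish in high degrees. For a locally constant function $f$ on a $\pi$-finite space $\cF$, put
\[
\int_{\cF}f\coloneqq\sum_{[\ell]\in\pi_0\cF}f(\ell)\prod_{i\ge1}|\pi_i(\cF,\ell)|^{(-1)^i}.
\]
This integral satisfies Fubini's theorem: for a map of $\pi$-finite spaces, one may integrate first over the homotopy fibers and then over the target \cite[\S2.1]{RSP}.

\begin{prop}\label{prop:gauge}
Let $d\ge3$. If a finite $(d-1)$-extension $E\to B$ trivializes $\alpha$, then there is a topological order with anomaly $\alpha$.
\end{prop}
\begin{proof}
\emph{The classical action.} Let $\Omega_{d+1}(B,E)$ be the bordism group of compact $\xi$-manifolds with a lift to $E$ over the boundary. The sequence
\[
\Omega_{d+1}(E)\longrightarrow\Omega_{d+1}(B)\longrightarrow\Omega_{d+1}(B,E)
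\]
is exact and $\U(1)$ is divisible, so $\alpha$ is the pullback of a character $\beta$ of $\Omega_{d+1}(B,E)$.

Let $\mathcal C$ be the variant of $\Bord$ in which $\partial X$ and $\partial_fW$ are lifted to $E$. Write $M\xi$ and $M\xi_E$ for the Thom spectra of $B$ and $E$. The Pontryagin--Thom construction for manifolds with boundary \cite{Gen} gives a symmetric monoidal functor from $\mathcal C$ to the fundamental groupoid $\mathcal P$ of $\Omega^{\infty+d}(M\xi/M\xi_E)$. It sends $W^\dagger$ to the reverse of the path given by $W$, and $\pi_1\mathcal P=\Omega_{d+1}(B,E)$.

The Picard groupoid of graded Hermitian lines represents the connective cover of $\Sigma I_{\U(1)}$, where $I_{\U(1)}$ is the Pontryagin dual of the sphere spectrum. So every character of $\pi_1\mathcal P$ is induced by a symmetric monoidal functor from $\mathcal P$ to this groupoid (cf.\ \cite[\S5]{FH}). From $\beta$ we obtain a symmetric monoidal functor $L$ from $\mathcal C$ to graded Hermitian lines and unitary maps. It satisfies $L(W^\dagger)=L(W)^{-1}=L(W)^*$, and $L(Y)=\alpha(Y)$ for closed $Y$.

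\emph{The sum over gauge fields.} For a compact $\xi$-manifold $N$, let $\cF(N)$ be the space of lifts of $N\to B$ to $E$. It is $\pi$-finite. For an object $X$ of $\Bord$, the lines $L(X,\ell)$ form a local system on $\cF(\partial X)$. Let $Z(X)$ be its space of flat sections, with inner product $\int_{\cF(\partial X)}\langle\psi,\psi'\rangle$. For $W\colon X_0\to X_1$, define
\[
(Z(W)\psi)(\ell_1)\coloneqq\int_{\ell}L(W,\ell)\,\psi(\ell|_{\partial X_0}),
\]
where $\ell$ runs over the homotopy fiber of $\cF(\partial_fW)\to\cF(\partial X_1)$ at $\ell_1$.

For a cylinder this fiber is contractible, so $Z$ preserves identities. The functor $\cF$ takes gluing to homotopy fiber products and disjoint unions to products. So $Z$ preserves composition, by Fubini's theorem, and is symmetric monoidal with unitary structure maps. Fubini's theorem also gives
\[
\langle\psi_1,Z(W)\psi_0\rangle=\int_{\ell\in\cF(\partial_fW)}\big\langle\psi_1(\ell|_{\partial X_1}),\,L(W,\ell)\,\psi_0(\ell|_{\partial X_0})\big\rangle ,
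\]
and therefore $Z(W^\dagger)=Z(W)^*$. Since $\cF(\varnothing)$ is a point, $Z$ has anomaly $\alpha$.

\emph{The sphere.} Let $F$ be the fiber of $E\to B$. The restriction $\cF(D^d)\to\cF(S^{d-1})$ is equivalent to $F\to\Map(S^{d-1},F)$. This is an equivalence because $\Omega^{d-1}F$ is contractible. Manifolds that are lifted to $E$ everywhere are canonically null in $M\xi/M\xi_E$, so the local system $L(D^d,-)$ is trivial. As $F$ is connected, $\dim Z(D^d)=1$.
\end{proof}

The proof makes no assumption on $s$. In particular it applies to the antiunitary extensions computed in \cite{DYY1}.

\section{Realizable anomalies and anomalies that enforce gaplessness}\label{s:main}

We begin by describing $k$-free manifolds in terms of a tangential structure. Choose a finite wedge $T$ of at least one circle, and a map $T\to B$ that is surjective on $\pi_1$. Put $B_0=B$, and let $B_1$ be the homotopy pullback of $B\to K(\pi_1B,1)\leftarrow T$. Let $\cdots\to B_3\to B_2\to B_1$ be the Moore--Postnikov tower of $T\to B_1$, indexed so that
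\[
\pi_1B_k=\pi_1T,\qquad \pi_iB_k=0\ \ (2\le i\le k),\qquad \pi_iB_k=\pi_iB\ \ (i>k).
\]
These spaces have the following properties for $k\ge1$.
\begin{enumerate}
\item[(a)] There is a fibration $B_k\to T$, with a section, whose fiber is the $k$-connected cover of $B$. Up to homotopy, $B_k$ is built from $T$ by attaching cells of dimension $>k$.
\item[(b)] The fiber of $B_1\to B_0$ is $K(R,1)$, where $R=\ker(\pi_1T\to\pi_1B)$ is finitely generated and free. For $k\ge2$, the fiber of $B_k\to B_{k-1}$ is $K(\pi_kB,k-1)$.
\item[(c)] $B$ and $B_k$ are homotopy equivalent to CW complexes with finite skeleta.
\end{enumerate}
Property (c) holds because $\pi_1B$ is finite and the homotopy groups of $B$ are finitely generated.

\begin{lem}\label{lem:free}
Let $k\ge2$. A closed $\xi$-manifold is $k$-free if and only if its structure lifts to $B_k$. A $k$-free manifold lifts to every finite $k$-extension of $B$.
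\end{lem}
\begin{proof}
Let $E\to B$ be $B_k\to B$ or a finite $k$-extension. Its fiber is connected and has $\pi_i=0$ for $i\ge k$. So a map from a graph to $B$ lifts to $E$, and a lift over the $k$-skeleton of $Y$ extends over $Y$. Conversely, by (a), a map $Y\to B_k$ can be deformed to send the $k$-skeleton into $T$.
\end{proof}

\subsection{Trivializing anomalies by finite extensions}

The ``only if'' part of Theorem~\ref{thm:B} follows from Lemma~\ref{lem:free}. For the converse we must replace the infinite extension $B_k\to B$ by a finite one. We use two standard facts.

\emph{Compactness.} Let $X$ have finite skeleta, and let $Q_1\to Q_2\to\cdots$ be fibrations over $X$ whose fibers have no homotopy above some fixed degree. Then the space of sections of the fiberwise homotopy colimit is the homotopy colimit of the spaces of sections. This holds because sections and their homotopies are determined on a finite skeleton.

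\emph{Goodness} \cite[\S\S4, 6]{AM}. Let $\Lambda$ be a finitely generated free group and $m=1$, or a finitely generated abelian group and $m\ge1$. Let $\Lambda_j$ be the intersection of the subgroups of index at most $j$, which is characteristic and of finite index. Then the profinite completion of $K(\Lambda,m)$ is the tower $K(\Lambda/\Lambda_j,m)$. That is, for every $\pi$-finite $\mathcal K$,
\begin{equation}\label{eq:good}
\operatorname*{hocolim}_j\ \Map(K(\Lambda/\Lambda_j,m),\mathcal K)\xrightarrow{\ \simeq\ }\Map(K(\Lambda,m),\mathcal K).
\end{equation}

Fix $k\ge2$. Call a map $X\to X'$ of connected spaces \emph{approximable} if the following holds: whenever $Q\to X'$ is a fibration with $\pi$-finite fibers and $X\to X'$ lifts to $Q$, some finite $k$-extension $E\to X'$ also lifts to $Q$.

\begin{lem}\label{lem:approx}
The map $B_k\to B$ is approximable.
\end{lem}
\begin{proof}
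We first show that a composite of approximable maps $X\to X'\to X''$ is approximable. Let $Q\to X''$ have $\pi$-finite fibers, and suppose that $X$ lifts to $Q$. Then there is a finite $k$-extension $E'\to X'$, say with fiber $F$, that lifts to $Q$.

Let $Q^F\to X''$ be the fibration whose fiber over $x$ is the homotopy quotient of $\Map(F,Q_x)$ by the self-equivalences of $F$. These fibers are $\pi$-finite. A lift of a map $S\to X''$ to $Q^F$ is the same as a fibration over $S$ with fiber $F$, together with a lift of its total space to $Q$. So $X'$ lifts to $Q^F$, and therefore some finite $k$-extension $E''\to X''$ does too. This gives a fibration $E\to E''$ with fiber $F$ that lifts to $Q$. The composite $E\to E''\to X''$ is a finite $k$-extension.

It remains to treat $B_i\to B_{i-1}$ for $1\le i\le k$. By (b), its fiber is a $K(\Lambda,m)$ as in \eqref{eq:good}, with $m<k$. Since $\Lambda_j$ is characteristic, we can form the quotients $K(\Lambda/\Lambda_j,m)$ fiberwise. This gives a tower of finite $k$-extensions $E_j\to B_{i-1}$ under $B_i$.

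Let $Q\to B_{i-1}$ have $\pi$-finite fibers. Lifts of $B_i$ to $Q$ are sections of a fibration over $B_{i-1}$ with fibers $\Map(K(\Lambda,m),Q_x)$. By \eqref{eq:good}, this fibration is the fiberwise colimit of the corresponding fibrations for the $E_j$. By compactness and (c), if $B_i$ lifts to $Q$ then so does some $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\alpha\colon\Omega_n(B)\to\Q/\Z$ is trivial on $k$-free manifolds, and hence on $\Omega_n(B_k)$. Let $\mathbb I$ be the Brown--Comenetz dual of the sphere, so that $[S,\Sigma^n\mathbb I]=\Hom(\pi_nS,\Q/\Z)$ for every spectrum $S$. The Thom spectrum $M\xi$ is a homotopy colimit of sphere spectra indexed by $B$ \cite{ABGHR}. So $\alpha$ is a section of a bundle $J\to B$ of infinite loop spaces with fiber $\Omega^\infty\Sigma^n\mathbb I$, and this section is nullhomotopic over $B_k$.

Let $\mathbb I_j$ be the fiber of multiplication by $j!$ on $\mathbb I$, and let $J_j\to B$ be the corresponding bundle. The homotopy groups of $\mathbb I$ are $\Q/\Z$ in degree $0$, finite in negative degrees, and zero in positive degrees. Hence $\mathbb I=\operatorname{hocolim}\mathbb I_j$, and the fibers of $J_j$ are $\pi$-finite with no homotopy above degree $n$. By compactness, for large $j$ the section $\alpha$ lifts to a section $a$ of $J_j$ that is nullhomotopic over $B_k$.

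Let $Q\to B$ be the fibration whose fiber over $x$ is the space of paths from $0$ to $a(x)$ in the fiber of $J_j$. Its fibers are $\pi$-finite, and $B_k$ lifts to it. By Lemma~\ref{lem:approx}, a finite $k$-extension $E\to B$ lifts to $Q$. Then $a$ is nullhomotopic over $E$, so $\alpha$ vanishes on $\Omega_n(E)$.
\end{proof}

\subsection{Free manifolds enforce gaplessness}

We now prove the nonexistence part of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:nogo}
Let $d\ge4$, and let $Z$ be a topological order with anomaly $\alpha$. Then $\alpha(Y)=1$ for every $(d-1)$-free $Y$.
\end{thm}

The plan is to cut $Y$ into two pieces on which $Z$ is positive, and to recover the phase $\alpha(Y)$ as the ratio of the two values. When $d$ is odd, the surgery obstructions get in the way and need separate arguments.

We use the following results of Anderson--Brown--Peterson \cite{ABP}.
\begin{itemize}
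\item For $m>0$, the image of framed bordism in $\Omega_m^{\Spin}$ is $\Z/2$ if $m\equiv1,2\bmod8$, and is zero otherwise.
\item A spin manifold of dimension $\equiv6\bmod8$ bounds if its Stiefel--Whitney numbers vanish.
\end{itemize}
A stable framing induces a $\xi$-structure through the basepoint of $B$. We give $S^n\times D^{n+1}$ the \emph{standard} structure, which it inherits as a submanifold of $\R^{2n+1}$.

\begin{lem}\label{lem:trivhandle}
Let $n\ge2$, and let $X$ be an $n$-connected space over $B$. Let $W'$ be a $(2n+1)$-dimensional $X$-manifold obtained by attaching an $n$-handle to a manifold $W$ with $(n-1)$-connected boundary. Then $W'\cong W\natural(S^n\times D^{n+1})$ as $\xi$-manifolds, with the standard structure on the second summand.
\end{lem}
\begin{proof}
The attaching sphere $S^{n-1}\subset\partial W$ is nullhomotopic. By general position it is isotopic to a standard sphere in a disc. So $W'=W\natural N$, where $N$ is a $D^{n+1}$-bundle over $S^n$. Since $\pi_nX=0$, the structure on $N$ comes from a stable framing. A stably trivial bundle of rank $n+1$ over $S^n$ is trivial. Since $\pi_n\mathrm{SO}(n+1)\to\pi_n\mathrm{SO}$ is surjective, we can choose the trivialization so that the framing is standard.
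\end{proof}

For $d\equiv3\bmod4$ we need the following theorem. It rests on Deligne's theorem that the universal central extension of $\mathrm{Sp}_{2g}(\Z)$ is not residually finite \cite{Del}, and builds on \cite{KRW}.

\begin{thm}[{Gripaios--Randal-Williams \cite[Appendix]{GRW}}]\label{thm:GRW}
Let $j\ge2$, and let $N_g$ be the boundary of a standard handlebody $\natural^g(S^{2j-1}\times D^{2j})\subset S^{4j-1}$, with the induced stable framing. Let $\Gamma$ be the stably framed mapping class group of $N_g$ relative to a disc. The group of stably framed homotopy $(4j-1)$-spheres maps to $\Gamma$, by diffeomorphisms supported in a second disc. For large $g$, the group $\Gamma$ is finitely generated, and the class of any homotopy sphere that bounds as a stably framed manifold lies in every finite-index subgroup of $\Gamma$.
\end{thm}

The next lemma adapts the main argument of \cite{GRW} to anomalous theories.

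\begin{lem}\label{lem:milnor}
Let $d=4j-1\ge7$ and let $Z$ be nonzero. If $P$ is a compact stably framed $(d+1)$-manifold whose boundary is a homotopy sphere, then $Z(P)=c$.
\end{lem}
\begin{proof}
Let $V\subset S^d$ be the handlebody bounded by $N_g$, with $g$ large. Each $\gamma\in\Gamma$ has a stably framed mapping cylinder $\mathrm{Cyl}(\gamma)$. Capping it off with two copies of $V$ defines a homomorphism from $\Gamma$ to the finite group $\pi_d^s$. Let $\Gamma_0$ be its kernel, which has finite index and so is finitely generated.

For $\gamma\in\Gamma_0$ there is a stably framed morphism $W_\gamma\colon V\to V$ with free boundary $\mathrm{Cyl}(\gamma)$. Closed stably framed $4j$-manifolds are spin boundaries. So by Lemma~\ref{lem:bulk}, $Z(W_\gamma)$ does not depend on the choice of $W_\gamma$, and $\gamma\mapsto Z(W_\gamma)$ is a representation of $\Gamma_0$ on $Z(V)$. Finitely generated linear groups are residually finite \cite{Mal}. By Theorem~\ref{thm:GRW}, the class $\gamma$ of $\partial P$ therefore acts as the identity.

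For this class, $\mathrm{Cyl}(\gamma)=(N_g\times I)\#\partial P$, so we may take $W_\gamma=(V\times I)\natural P$. With $W_1$ and $W_2$ as in \eqref{eq:cut}, we have $W_2\circ W_\gamma\circ W_1\cong P$. Hence $Z(P)=Z(W_2)Z(W_1)=c$.
\end{proof}

For the rest of this subsection, $Z$ is a topological order and $d\ge4$. Let $\tB$ be the $(d-1)$-connected cover of $B$, which is the fiber of $B_{d-1}\to T$. Write $d=2n$ or $d=2n-1$.

Call a closed $d$-dimensional $\tB$-manifold \emph{reduced} if it is $(n-1)$-connected when $d=2n$, or a homotopy sphere when $d=2n-1$. Every closed $d$-dimensional $\tB$-manifold is $\tB$-bordant to a reduced one. For even $d$ this is surgery below the middle dimension. For odd $d$, the structure on a connected representative factors through a degree one map to $S^d$, and simply connected surgery in odd dimensions $\ge5$ is unobstructed \cite{KM,Bro}.

Let $W$ be a compact $(d+1)$-dimensional $\tB$-manifold whose boundary is a nonempty union of reduced manifolds. Join the boundary components by $1$-handles, and then do surgery in the interior. This produces an $(n-1)$-connected $\tB$-manifold $P$ whose boundary is the connected sum of the components of $\partial W$. We call $P$ a \emph{core} of $W$. By Lemmas~\ref{lem:bulk} and~\ref{lem:onehandle},
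\begin{equation}\label{eq:core}
Z(W)=c^mZ(P)\quad\text{for some }m\ge0.
\end{equation}

If $d$ is odd, $P$ is homotopy equivalent to a wedge of $n$-spheres, so its structure comes from a stable framing. If $d\equiv1\bmod4$, such a $P$ has a Kervaire invariant $\kappa(P)\in\Z/2$. This invariant is additive under $\natural$, and if it vanishes then $P$ is framed bordant rel boundary to a disc \cite{KM,Bro}.

\begin{prop}\label{prop:positive}
Let $W$ and $P$ be as above.
\begin{enumerate}
\item If $d\not\equiv1\bmod4$, then $Z(W)>0$.
\item If $d\equiv1\bmod4$, then $\varepsilon^{\kappa(P)}Z(W)>0$, for a sign $\varepsilon$ that depends only on $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:core} it suffices to treat $W=P$.

Suppose that $d=2n$. By Lemmas~\ref{lem:trivhandle}, \ref{lem:onehandle} and~\ref{lem:pos}, attaching an $n$-handle to a $\tB$-manifold with reduced boundary multiplies $Z$ by
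\[
Z(S^n\times D^{n+1})/c>0 .
\]
The new boundary is again reduced. Now $P$ and $\partial P$ are $(n-1)$-connected and $\dim P\ge5$. So by handle trading \cite{Wall}, $P$ has a decomposition with one $0$-handle and with all other handles of index $n$ or $n+1$.

Let $P_0$ be the union of the handles of index at most $n$, and let $R\colon\partial P_0\to\partial P$ be the rest of $P$. Then $Z(P_0)>0$. The reversed bordism $R^\dagger$ consists of $n$-handles, so $Z(P\cup R^\dagger)$ is a positive multiple of $Z(P)$. But $P\cup R^\dagger=P_0\cup R\cup R^\dagger$ is bordant rel boundary to $P_0$. Hence $Z(P)>0$.

If $d\equiv3\bmod4$, then $Z(P)=c$ by Lemma~\ref{lem:milnor}.

Suppose that $d\equiv1\bmod4$. If $\kappa(P)=0$, then $Z(P)=c$. If $\kappa(P)=\kappa(P')=1$, then $Z(P)Z(P')=cZ(P\natural P')=c^2$. Taking $P'=P$ shows that $Z(P)=\pm c$, and varying $P'$ shows that the sign does not depend on $P$.
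\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
By Lemma~\ref{lem:free} we may lift $Y$ to $B_{d-1}$. Make the map $Y\to T$ transverse to the midpoints of the circles, and let $M_i$ be their preimages. These are $\tB$-manifolds. Choose $\tB$-bordisms $R_i$ from $M_i$ to reduced manifolds. Replacing a collar of $M_i$ by $R_i^\dagger\circ R_i$ does not change the bordism class of $Y$, so we may assume that each $M_i$ is reduced.

Write $Y=Y_0\cup N$, where $N=\bigsqcup_iM_i\times I$ is a tubular neighborhood of the $M_i$. The manifold $Y_0$ and the components of $N$ map to contractible subsets of $T$. So they are $\tB$-manifolds with reduced boundary components, and Proposition~\ref{prop:positive} applies to them. In particular, $Z(N)\ne0$. Since $N$ is a double along its middle, $Z(N)$ is the squared norm of a vector, and hence $Z(\overline N)=Z(N)>0$. Lemma~\ref{lem:bulk} gives
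\[
Z(Y_0)=\alpha(Y)\,Z(\overline N).
\]
As $|\alpha(Y)|=1$, we conclude that $\alpha(Y)=1$ when $d\not\equiv1\bmod4$. When $d\equiv1\bmod4$, we get
\begin{equation}\label{eq:arf}
\alpha(Y)=\varepsilon^{\kappa(P)},\qquad\text{where $P$ is a core of $Y_0$.}
\end{equation}

\emph{The case $d\equiv1\bmod8$.} Each $M_i$ occurs twice in $\partial Y_0$, with some orientations. So $\partial P$ is divisible by $2$ in the group $\Theta_d$ of homotopy spheres. If $\kappa(P)=1$, then $\partial P$ is the Kervaire sphere. For $d\equiv1\bmod8$ and $d\ge9$, the Kervaire sphere is nontrivial \cite{BP} and generates a $\Z/2$ direct summand of $\Theta_d$ \cite{Bru}, so it is not divisible by $2$. Hence $\kappa(P)=0$ and $\alpha(Y)=1$.

\emph{The case $d\equiv5\bmod8$.} Here $\pi_i\BO=0$ for $i=d,d+1,d+2$. By (a), the map $B_{d-1}\to\BO$ is homotopic on the $(d+2)$-skeleton to the composite $B_{d-1}\to T\to B_{d-1}\to\BO$. Fix such a homotopy. It gives the manifold $Y$ a second $B_{d-1}$-structure, which factors through $T$. Call the result $Y^\flat$.

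Over a fiber $\tB$, the homotopy is a nullhomotopy. It turns $\tB$-structures on manifolds of dimension at most $d+2$ into stable framings, and $Y_0^\flat$ is $Y_0$ with this framing. The handles and surgeries that turn $Y_0$ into $P$ respect the framing. So $P$ is also a core of $Y_0^\flat$, with the same Kervaire invariant, and \eqref{eq:arf} gives $\alpha(Y)=\alpha(Y^\flat)$.

It remains to show that $Y^\flat$ bounds. Regard it as a manifold over $B\times_{BG}T$, which fibers over $T$ with fiber $B\Spin$. The manifolds $M_i^\flat$ are stably framed of dimension $\equiv5\bmod8$, so they are spin boundaries. Replacing their collars by the doubles of spin nullbordisms, we see that $Y^\flat$ is bordant to a spin manifold $Y'$ with trivial $G$-bundle. The stable normal bundle of $Y^\flat$ is pulled back from a graph, so its Stiefel--Whitney numbers vanish, and then so do those of $Y'$. Since $\dim Y'\equiv6\bmod8$, the manifold $Y'$ is a spin boundary. Hence $\alpha(Y)=1$.
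\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorems~\ref{thm:nogo} and~\ref{thm:rational} give (1)$\Rightarrow$(2). Theorem~\ref{thm:B} gives (2)$\Rightarrow$(3), and Proposition~\ref{prop:gauge} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{cor}\label{cor:deform}
Let $d\ge4$. An anomaly $\alpha$ is deformation-equivalent to the anomaly of a topological order if and only if $\alpha(Y)=1$ for every $(d-1)$-free $Y$ whose bordism class is torsion.
\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{thm:A}. For sufficiency, let $\mathcal O\subset\Omega_{d+1}(B)$ be the image of $\Omega_{d+1}(B_{d-1})$. The restriction of $\alpha$ to the torsion subgroup and the trivial character of $\mathcal O$ agree on the intersection of these subgroups. So they extend to a common character with values in $\Q/\Z$. It has finite order because $\Omega_{d+1}(B)$ is finitely generated, and Theorem~\ref{thm:A} applies to it.
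\end{proof}

\section{Examples}\label{s:examples}

To apply Theorem~\ref{thm:A} we need generators of $\Omega_{d+1}(B_{d-1})$. The fibration $\tB\to B_{d-1}\to T$ gives a Wang exact sequence
\begin{equation}\label{eq:wang}
\Omega_{d+1}(\tB)\longrightarrow\Omega_{d+1}(B_{d-1})\longrightarrow H_1\big(T;\Omega_d(\tB)\big)\longrightarrow0 .
\end{equation}

\subsection{Compact Lie groups in (3+1)d}\label{ss:4d}

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
The rational homology of the universal cover of $B$ lies in even degrees, so $\Omega_5(B)$ is finite and $\alpha$ has finite order. The manifolds in (1) and (2) are $3$-free, because $B\Spin$ is $3$-connected and the $3$-skeleton of $S^4\times S^1$ is a circle. We show that $\Omega_5(B_3)$ is generated by manifolds of these two kinds.

We have $\tB\simeq B\Spin\times BG'$, where $G'$ is the simply connected cover of the semisimple part of the identity component of $G$. The space $BG'$ is $3$-connected and $\Omega_5^{\Spin}=0$. So $\Omega_5(\tB)$ is generated by $5$-spheres with $G'$-bundles. A $0$-surgery turns such a sphere into $S^4\times S^1$.

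The group $\Omega_4(\tB)=\Z\oplus\pi_3G'$ has a basis consisting of $\Kthree$ and, for each simple factor of $G'$, the sphere $S^4$ with a unit instanton. A loop $\gamma\in\pi_1T$ permutes the simple factors and multiplies by $(-1)^{s(\gamma)}$. By Shapiro's lemma, the last term of \eqref{eq:wang} is a sum of groups $H_1(\Pi_x;\Z_s)$, where $\Pi_x\subset\pi_1T$ is the stabilizer of a basis element $x$ up to sign.

The group $\Pi_x$ is free, and it has a free basis with at most one antiunitary element. So $H_1(\Pi_x;\Z_s)$ is generated by unitary loops $\gamma\in\Pi_x$. If $x=\Kthree$, the corresponding class is represented by $\Kthree\times C$, where $C$ has holonomy $\gamma$. If $x$ is an instanton, then $\gamma$ preserves the structure on $S^4$ up to homotopy, and the class is represented by a mapping torus $S^4\times S^1$. Theorem~\ref{thm:A} now gives the criterion.

For the last statement, $\pi_3B=\pi_2G=0$, so $B_3=B_2$. By Theorem~\ref{thm:B}, a finite $2$-extension trivializes $\alpha$. Its fiber is $BK$ for a finite group $K$. Such fibrations are classified by maps to a $2$-type, and $B\to BG$ is $4$-connected, so the extension is pulled back from $BG$. Looping the fibration over $BG$ gives a covering group $\widetilde G\to G$ with kernel $K$. Proposition~\ref{prop:gauge} then produces a $K$-gauge theory.
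\end{proof}

Suppose that $G$ is finite. Then every $\xi$-structure on $S^4\times S^1$ extends over $D^5\times S^1$. The $G$-bundle on $\Kthree\times C$ is pulled back from a circle, whose twisted supercohomology vanishes in degree $5$. So supercohomology anomalies satisfy both conditions, as we claimed in the introduction. That no other anomaly satisfies (1) is shown in \cite{DYY1}.

\subsection{Finite unitary symmetries in all dimensions}\label{ss:finite}

The bordism group of almost framed manifolds fits into an exact sequence
\[
\pi_m^s\longrightarrow\Omega_m^{\mathrm{alm}}\longrightarrow\pi_m\BO\xrightarrow{\ J\ }\pi_{m-1}^s .
\]
For $m>0$, the kernel of $J$ is $\Z$ if $4\mid m$ and is zero otherwise \cite{Ada}. When $4\mid m$, it is detected by the top Pontryagin number. Together with the first result of \cite{ABP} quoted above, this gives the description of $A_m$ in the introduction.

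\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $G$ is finite, $s=0$ and $H^2(T;\Z/2)=0$, we have $B_1\simeq B\Spin\times T$. Hence $B_{d-1}\simeq\tB\times T$, where $\tB$ is the $(d-1)$-connected cover of $\BO$. So $\Omega_{d+1}(B_{d-1})$ is generated by $\Omega_{d+1}(\tB)$ and by products of elements of $\Omega_d(\tB)$ with circles.

A connected $\tB$-manifold of dimension $d$ is almost framed. A $\tB$-manifold $Y$ of dimension $d+1$ can be made simply connected by surgery. Then $H^d(Y;\pi_d\tB)=0$ by Poincar\'e duality, so $Y$ is almost framed too. Conversely, $A_{d+1}$ and $A_d\times C$ are $(d-1)$-free. Theorem~\ref{thm:A} gives the first statement.

If $d\equiv5,6\bmod8$, then $A_d=A_{d+1}=0$. If $d\equiv3\bmod4$, then $A_d=0$, and no nonzero multiple of $A_{d+1}$ is torsion in $\Omega_{d+1}(B)$. The second statement now follows from Corollary~\ref{cor:deform}.
\end{proof}

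\subsection{Time reversal in (6+1)d}\label{ss:7d}

Let $d=7$, and take $G=\Z/2$ with $s\ne0$ and $\omega=s^2$. Then $\xi$-manifolds are pin$^+$ manifolds, and $\Omega_8(B)$ is finite. Here $\tB=B\mathrm{String}$ is $7$-connected, and $\Omega_7(\tB)=0$ \cite{Gia}. By \eqref{eq:wang}, an anomaly is carried by a topological order exactly when it is trivial on $A_8$. This manifold has signature $\pm224$ and $\widehat A$-genus $\mp1$.

The parity anomaly of a free fermion is the exponentiated $\eta$-invariant of the Dirac operator \cite{Gil}. On spin manifolds it equals $(-1)^{\widehat A}$. So no topological order carries it, while its square is carried by one.

The anomaly $(-1)^\chi$ is trivial on $A_8$, since $\chi$ and the signature have the same parity. So a topological order carries it. However, it is nontrivial on $\mathbb{HP}^2$, which is $3$-free. By Theorem~\ref{thm:B}, no finite $2$-extension or $3$-extension trivializes it. Higher-form gauge fields are therefore necessary in Theorem~\ref{thm:A}.

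\section{Conclusion and discussion}\label{s:conclusion}

For $d\ge4$, an anomaly of a compact fermionic symmetry is either matched by a finite higher gauge theory or is matched by no topological order at all. Theorem~\ref{thm:A} decides between these cases in terms of one subgroup of the bordism group. We close with three questions that it leaves open.

\begin{enumerate}
\item In $d=3$, our proofs of (2)$\Rightarrow$(3)$\Rightarrow$(1) still apply, but we do not expect (1)$\Rightarrow$(2) to hold. The manifold $\Kthree$ is $2$-free, and the generating pin$^+$ anomaly is $-1$ on it. Yet the surface topological order of Fidkowski--Chen--Vishwanath \cite{FCV} is believed to carry an anomaly with this property. The step of our proof that has no analogue in $d=3$ is Lemma~\ref{lem:milnor}. It would be interesting to construct this theory in the sense of Definition~\ref{def:tqft} and complete the classification.
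\item Theorem~\ref{thm:B} determines the least $k$ for which a finite $k$-extension trivializes a given anomaly. It gives no bound on the size of the extension.
\item Our nonexistence proof uses unitarity through Lemma~\ref{lem:pos}. We do not know whether nonsemisimple theories can carry more anomalies.
\end{enumerate}

\appendix

\section{Anomalies of TQFTs have finite order}\label{app:finite}

For $d=3$, the following theorem is a form of the rationality of the central charge \cite{AnM,Vafa}. The determinant argument that we use for $\Kthree$ also appears in \cite{AT}.

\begin{thm}\label{thm:rational}
For every $d\ge1$, the anomaly of a nonzero unitary TQFT has finite order.
\end{thm}

\begin{proof}
\emph{Reduction to products.} Let $\T\subset G$ be a maximal torus. The classes $s$ and $\omega$ pull back to zero along the squaring map $\T\to\T\subset G$. So there is a map $B\Spin\times B\T\to B$ over $\BO$. It is surjective on rational bordism, because $\pi_0G$ is finite and $B\T$ surjects onto the rational homology of the classifying space of the identity component. Since $\Omega_{d+1}(B)$ is finitely generated, we may assume that $(G,s,\omega)=(\T,0,0)$.

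By the Milnor--Moore theorem, the ring $\Omega_*^{\Spin}(B\T)\otimes\Q$ is generated by $2$-spheres with $\T$-bundles and by the manifolds $A_{4j}$. Call these the \emph{generators}. We take $A_4=\Kthree$, and for $j\ge2$ we take $A_{4j}$ to be $(2j-1)$-connected. In both cases the complement $A_{4j}^\circ$ of an open disc is stably framed, and is built from a $0$-handle and $2j$-handles \cite{GS,Wall}.

We prove that $\alpha(Y)$ is a root of unity whenever $Y$ is a product of generators. The proof is by induction on the number of factors, for all $d$ and all nonzero theories at once.

\emph{One factor.} By Lemma~\ref{lem:bulk}, $Z(Y^\circ)=\alpha(Y)c$. If $Y$ is a $2$-sphere, then $Y^\circ$ is a disc, so $\alpha(Y)=1$. If $Y=A_{4j}$ with $j\ge2$, then $\alpha(Y)=1$ by Lemma~\ref{lem:milnor}.

Suppose that $Y=\Kthree$, so that $d=3$. Let $V\subset S^3$ be a handlebody of genus at least $3$. By \cite{Mey}, there is a $\partial V$-bundle over a closed oriented surface whose total space $Y_1$ has nonzero signature. After passing to a finite cover of the base, its monodromies $\gamma_i,\delta_i$ preserve the spin structure of $\partial V$, and we lift them to spin diffeomorphisms. Then $\prod_i[\gamma_i,\delta_i]$ is the identity or the spin flip. Replacing $Y_1$ by the fiber sum of two copies, we may assume that it is the identity.

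Since $\Omega_3^{\Spin}=0$, the mapping cylinder of each monodromy $\gamma$ is the free boundary of a spin morphism $W_\gamma\colon V\to V$. By Lemma~\ref{lem:bulk}, the nonnegative operator $Z(W_\gamma)^*Z(W_\gamma)$ is a phase times the identity, so $Z(W_\gamma)$ is unitary. The composite
\[
W=\prod_iW_{\gamma_i}W_{\delta_i}W_{\gamma_i}^\dagger W_{\delta_i}^\dagger
\]
has free boundary $\partial V\times I$. Hence $Z(W)=\alpha(Y_2)\,\id$, where $Y_2=W\cup_\partial\overline{V\times I}$. The determinant of $Z(W)$ is $1$, and $Z(V)\ne0$ by Lemma~\ref{lem:pos}. So $\alpha(Y_2)$ is a root of unity.

The manifold $Y_2$ is oriented bordant to $\pm Y_1$. To see this, attach to $Y_1\times I$ a copy of $V\times D^2$ over the $0$-handle and the $2$-handle of the base, and a copy of $W_\gamma\times I$ over each $1$-handle. Thus $Y_2$ has nonzero signature, and is spin bordant to a nonzero multiple of $\Kthree$. So $\alpha(\Kthree)$ is a root of unity.

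\emph{The inductive step.} Let $Y=A\times Y'$, where $A$ is a generator of dimension $a$ and $e\coloneqq\dim Y'=d+1-a\ge2$. For $r\ge1$, let $A^{\#r}$ be the $r$-fold connected sum. The functor $Z(A^{\#r}\times-)$ is an $(e-1)$-dimensional unitary TQFT with anomaly $\alpha(A\times-)^r$. By induction, it suffices to find an $r$ for which this theory is nonzero, that is, for which $Z(A^{\#r}\times D^e)\ne0$.

In the Hilbert space $Z(S^{a-1}\times D^e)$, consider the vector and the operator
\[
v=Z(D^a\times D^e),\qquad \Phi=Z\big(((S^{a-1}\times I)\#A)\times D^e\big).
\]
Then $Z(A^{\#r}\times D^e)=\langle v,\Phi^rv\rangle$. The operator $\Phi$ is normal, because both $\Phi\Phi^*$ and $\Phi^*\Phi$ are given by connected sum with $A\#\overline A$.

We claim that $\Phi v\ne0$. We have $\|\Phi v\|^2=Z(\partial(A^\circ\times I)\times D^e)$. By Lemma~\ref{lem:trivhandle}, $A^\circ\times I\cong V_0\times I$, where $V_0\subset D^a$ is a boundary connected sum of copies of $S^{a/2}\times D^{a/2}$. (For $a=2$, take $V_0=D^2$.) So $\partial(A^\circ\times I)\times D^e$ has the same boundary as $(V_0\times S^{e-1})\times I$. Moreover,
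\[
V_0\times S^{e-1}\subset\partial(D^a\times D^e)=S^d .
\]
The claim follows from Lemmas~\ref{lem:bulk} and~\ref{lem:pos}.

Decompose $v=\sum_\lambda v_\lambda$ into orthogonal eigenvectors of $\Phi$, with distinct eigenvalues $\lambda$. By the claim, $v_\lambda\ne0$ for some $\lambda\ne0$. The Vandermonde determinant then shows that
\[
\langle v,\Phi^rv\rangle=\sum_\lambda\lambda^r\|v_\lambda\|^2
\]
is nonzero for some $r\ge1$.
\end{proof}

\end{document}
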